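\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\widehat{\mathbb{C}}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\db}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Rational approximation and Sierpi\'nski carpets]{Every failure of rational approximation\\ occurs on a Sierpi\'nski carpet}
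\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a continuous function on a compact planar set $K$ belongs to $R(K)$ if and only if its restriction to each Sierpi\'nski carpet $S\subset K$ belongs to $R(S)$. It is enough to use carpets for which $R(S)$ is essential and strongly regular. In particular, if $R(K)\neq C(K)$, then $K$ contains a Sierpi\'nski carpet. This settles a question of Feinstein and Heath. The result is used to characterize the sets $K$ such that $R(h(K))=A(h(K))$ for every homeomorphism $h$ of the plane, which gives the most general topological form of Mergelyan's theorem. A related argument shows that a compact metrizable space that carries a nontrivial normal uniform algebra must contain an arc.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the restrictions that a failure of uniform approximation places on the topology of the underlying space. (Terminology is explained in Section~\ref{notation}.)

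Whether $R(K)=C(K)$ is decided by Vitushkin's capacity criterion \cite{Vi}, and it is not a topological property of $K$. Nevertheless, the standard nowhere dense sets with $R(K)\neq C(K)$ resemble one another. Roth's original example \cite{Ro} is a Swiss cheese, obtained by deleting a sequence of open discs from a closed disc. So is McKissick's set with $R(K)$ normal \cite{McK}, and so are Izzo's sets with $R(K)$ strongly regular \cite{I1} and with $R(K)$ normal but not strongly regular at a peak point \cite{I2}. Feinstein and Heath \cite{FH} proved that if the radii of the deleted discs sum to less than the radius of the closed disc, then a nowhere dense Swiss cheese contains a Sierpi\'nski carpet $S$ with $R(S)\neq C(S)$. They asked what happens for arbitrary compact sets.

\begin{question}\label{question}
If $K$ is a compact planar set with $R(K)\neq C(K)$, must $K$ contain a Sierpi\'nski carpet? Must it even contain an arc?
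\end{question}

We show that the answer is yes, and that the carpets in $K$ determine $R(K)$ completely.

\begin{theorem}\label{main}
Let $K$ be a compact planar set, and let $f\in C(K)$. Then
\[
\dist\bigl(f,R(K)\bigr)=\sup_S\,\dist\bigl(f|S,R(S)\bigr),
\]
where $S$ ranges over the Sierpi\'nski carpets contained in $K$ for which $R(S)$ is essential and strongly regular. (An empty supremum is $0$.)
\end{theorem}

The formula has the form of Machado's version \cite{Ma} of the Bishop antisymmetric decomposition, with carpets in place of sets of antisymmetry. It shows that nontrivial strongly regular algebras $R(S)$, whose existence was first established in \cite{I1}, are present wherever rational approximation fails.

\begin{corollary}\label{carpet}
If $R(K)\neq C(K)$, then $K$ contains a Sierpi\'nski carpet $S$ such that $R(S)$ is essential, hence nontrivial, and strongly regular.
\end{corollary}

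Every nowhere dense compact planar set embeds in the Sierpi\'nski carpet \cite{Si}. Thus $R(K)=C(K)$ as soon as a single nowhere dense compact planar set fails to embed in $K$. For instance, this is so if $K$ does not contain uncountably many disjoint Jordan curves. No assumption on area, on capacity, or on the number of complementary components is needed.

Mergelyan \cite{Me} proved that $R(K)=A(K)$ when $\C\sm K$ has finitely many components. More generally, the equality holds when all but countably many points of $\partial K$ lie on boundaries of components of $\C\sm K$ (see \cite{Vi} or \cite[Chapter~VIII]{Ga}). These hypotheses are invariant under homeomorphisms of the plane. Theorem~\ref{main} enables us to find the weakest such hypothesis. A point of a carpet $S$ is called \emph{buried} if it is not on the boundary of any component of $\C\sm S$.

\begin{theorem}\label{topological}
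For a compact planar set $K$ the following are equivalent.
\begin{enumerate}
\item[(i)] $R(h(K))=A(h(K))$ for every homeomorphism $h$ of $\C$ onto itself.
\item[(ii)] Each Sierpi\'nski carpet contained in $K$ has at most countably many buried points in $\partial K$.
\end{enumerate}
\end{theorem}

A buried point of a carpet in $K$ cannot lie on the boundary of a component of $\C\sm K$, so Theorem~\ref{topological} includes both of the results just quoted. For approximation of all continuous functions the condition does not depend on the embedding.

\begin{corollary}\label{intrinsic}
A compact planar set $K$ contains no Sierpi\'nski carpet if and only if $R(L)=C(L)$ for every planar set $L$ homeomorphic to $K$.
\end{corollary}

Our proofs rest on the fact that annihilating measures for $R(K)$ can be localized. Normality also permits localization, as in Izzo's proof that strong regularity is a local property of normal algebras \cite[Theorem~4.1]{I2}. Part of our argument therefore applies to abstract uniform algebras.

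\begin{theorem}\label{arcs}
A normal uniform algebra on a compact metrizable space $X$ contains every continuous function that is constant on each arc in $X$. In particular, if $X$ contains no arc, then $C(X)$ is the only normal uniform algebra on $X$.
\end{theorem}

The Shilov idempotent theorem gives the last conclusion for totally disconnected spaces. Theorem~\ref{arcs} gives it also for continua such as the pseudo-arc. Normality cannot be weakened to regularity on $X$, since Feinstein and Izzo \cite{FI} found a nontrivial uniform algebra that is regular on the Cantor set. Also, one cannot expect carpets in the abstract setting. Izzo \cite[Theorem~1.7]{I3} constructed a nontrivial strongly regular uniform algebra on a one-dimensional space with trivial first \v Cech cohomology, and such a space contains no Jordan curve.

Sections~\ref{notation} and~\ref{preliminaries} contain definitions and known results. In Section~\ref{modify} we give several ways to modify an annihilating measure, and in Section~\ref{cells} we decompose annihilating measures locally into indecomposable pieces. These pieces are assembled into a carpet in Section~\ref{main-proof}, which proves Theorem~\ref{main}. Theorem~\ref{topological} and Corollary~\ref{intrinsic} are proved in Section~\ref{top-proof}, and Theorem~\ref{arcs} in Section~\ref{normal}.

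\section{Notation and Terminology}\label{notation}

A \emph{uniform algebra} on a compact Hausdorff space $X$ is a uniformly closed, point separating, unital subalgebra $A$ of $C(X)$. It is
\begin{enumerate}
\item[(a)] \emph{nontrivial} if $A\neq C(X)$,
\item[(b)] \emph{normal} if for any two disjoint closed sets some function in $A$ is $0$ on the first and $1$ on the second,
\item[(c)] \emph{regular on $X$} if the same holds whenever the second set is a point,
\item[(d)] \emph{strongly regular} if, for each $x\in X$, every function in $A$ vanishing at $x$ is a uniform limit of functions in $A$ vanishing near $x$,
\item[(e)] \emph{essential} if there is no proper closed set $E\subset X$ such that $A$ contains all continuous functions vanishing on $E$.
\end{enumerate}
Condition (e) holds if every nonempty open set contains the support of a nonzero measure that annihilates $A$.

For compact $K\subset\C$, the algebra $R(K)$ is the closure in $C(K)$ of the rational functions with poles off $K$, and $A(K)$ consists of the functions in $C(K)$ that are holomorphic on the interior of $K$. We write $\sph$ for the Riemann sphere, $D(a,r)$ for the open disc with center $a$ and radius $r$, $m$ for area measure, and $\chi_E$ for the characteristic function of $E$. A disc is \emph{rational} if its radius and the coordinates of its center are rational. In estimates, $C$ denotes an absolute constant that may change from line to line.

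An \emph{arc} is a homeomorphic image of $[0,1]$. A \emph{Sierpi\'nski carpet}, or briefly a \emph{carpet}, is a set homeomorphic to the standard Sierpi\'nski carpet. The \emph{peripheral circles} of a carpet $S\subset\sph$ are the boundaries of the components of $\sph\sm S$. Thus the buried points are those on no peripheral circle. A point $p$ of a locally connected space is a \emph{local cut point} if it has a connected open neighborhood $V$ such that $V\sm\{p\}$ is disconnected. If $p$ has arbitrarily small neighborhoods $W$, not necessarily open, with $W\sm\{p\}$ connected, then $p$ is not a local cut point.

The Cauchy transform of a compactly supported measure $\mu$ is
\[
\widehat\mu(z)=\frac1\pi\int\frac{d\mu(\zeta)}{z-\zeta}.
\]
Let $\psi\in L^1(m)$ have compact support. If the distribution $\db\psi=\partial\psi/\partial\bar z$ is a finite measure, we denote that measure by $\mu_\psi$ and its total variation by $\|\psi\|$. Otherwise we set $\|\psi\|=\infty$. Note that $\|\cdot\|$ is lower semicontinuous with respect to convergence in $L^1(m)$. We set
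\[
\sD(K)=\{\psi\in L^1(m): \psi=0 \text{ a.e.\ off } K,\ \|\psi\|<\infty\},
\]
and we write $\langle f,\psi\rangle=\int f\,d\mu_\psi$ for $f\in C(K)$ and $\psi\in\sD(K)$. We call $\psi$ \emph{diffuse} if $\mu_\psi$ has no point masses.

\section{Preliminaries}\label{preliminaries}

Here we state the known results on which the proofs depend. The first collects standard properties of the Cauchy transform; see \cite[Chapter~3]{Br} or \cite[Chapter~II]{Ga}.

\begin{lemma}\label{cauchy}
The map $\psi\mapsto\mu_\psi$ is a bijection of $\sD(K)$ onto the space of measures on $K$ that annihilate $R(K)$, and its inverse is the Cauchy transform. In particular, $\sD(K)$ is a Banach space. If $\psi\in\sD(K)$ and $\varphi$ is smooth, then $\varphi\psi\in\sD(K)$ and
\begin{equation}\label{product}
\mu_{\varphi\psi}=\varphi\,\mu_\psi+(\psi\,\db\varphi)\,m.
\end{equation}
For every Borel set $E$ we have $\int_E|z-\zeta|^{-1}dm(z)\leq2(\pi m(E))^{1/2}$, and hence
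\begin{equation}\label{area}
\int_E|\psi|\,dm\leq 2\,m(E)^{1/2}\,\|\psi\|.
\end{equation}
\end{lemma}

By (\ref{area}), convergence in $\sD(K)$ implies convergence in $L^1(m)$. The next lemma is due to Mergelyan; see \cite[Lemma~20.2]{Ru}.

\begin{lemma}\label{mergelyan}
Let $E\subset D(a,\delta)$ be an arc of diameter at least $\delta$, and let $z\in D(a,\delta)$. There is a holomorphic function $g_z$ on $\sph\sm E$ such that for all $\zeta\in\C\sm E$ with $\zeta\neq z$,
\[
|g_z(\zeta)|\leq \frac C\delta\qquad\text{and}\qquad\Bigl|g_z(\zeta)-\frac1{\zeta-z}\Bigr|\leq\frac{C\delta^2}{|\zeta-z|^3}.
\]
\end{lemma}

The following results of Izzo \cite{I1} (see also \cite[Theorem~3.2 and Lemma~3.3]{I2}) are used only for the strong regularity assertion in Theorem~\ref{main}.

\begin{theorem}\label{izzo}
Given an open disc $\Delta$ and $\rho>0$, there are open discs $D(a_k,r_k)$ with $\sum r_k<\rho$ such that $R(\ol\Delta\sm\bigcup D(a_k,r_k))$ is strongly regular. If $R(K)$ is strongly regular, then so is $R(L)$ for every nonempty compact $L\subset K$.
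\end{theorem}

We will recognize carpets by means of Whyburn's theorem \cite{Wh}.

\begin{theorem}\label{whyburn}
For a nowhere dense compact set $S\subset\sph$ with more than one point the following are equivalent.
\begin{enumerate}
\item[(a)] $S$ is a carpet.
\item[(b)] $S$ is connected, locally connected, and has no local cut points.
\item[(c)] $\sph\sm S$ is the union of a sequence of Jordan domains with pairwise disjoint closures and with spherical diameters tending to $0$.
\end{enumerate}
A homeomorphism from a peripheral circle of one carpet onto a peripheral circle of another extends to a homeomorphism between the carpets.
\end{theorem}

The peripheral circles are exactly the Jordan curves in a carpet that do not separate it. Hence, by the Schoenflies theorem, a homeomorphism between two carpets in $\sph$ extends to a homeomorphism of $\sph$.

We will use two more facts from plane topology. First, if $S\subset\sph$ is a carpet, then collapsing the closure of each component of $\sph\sm S$ to a point yields a space homeomorphic to $\sph$. This is a case of Moore's decomposition theorem \cite{Mo}. Second, every Cantor set in the plane or sphere lies on a Jordan curve, because it can be carried onto the standard Cantor set by an ambient homeomorphism \cite[Chapter~13]{Moi}.

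\section{Modifying annihilating measures}\label{modify}

Fix a smooth function $\varphi:\C\to[0,1]$ that is a nonincreasing function of $|z|$, equals $1$ on $D(0,1/2)$, and has support in $D(0,1)$. Set $\varphi_{p,r}(z)=\varphi((z-p)/r)$.

\begin{lemma}\label{point}
Let $\psi\in\sD(K)$, $p\in\C$, and $a=\mu_\psi(\{p\})$. Then as $r\to0$,
\begin{enumerate}
\item[(i)] $\limsup\|\varphi_{p,r}\psi\|\leq2|a|$,
\item[(ii)] $\limsup\|(1-\varphi_{p,r})\psi\|\leq\|\psi\|$,
\item[(iii)] $\langle f,\varphi_{p,r}\psi\rangle\to0$ for every $f\in C(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=\mu_\psi-a\delta_p$, so that $\psi=\widehat\nu+a/(\pi(z-p))$. We have
\[
\int|\widehat\nu\,\db\varphi_{p,r}|\,dm\leq C\int\biggl[\frac1r\int_{D(p,r)}\frac{dm(z)}{|z-\zeta|}\biggr]d|\nu|(\zeta).
\]
The quantity in brackets is at most $2\pi$, and it tends to $0$ for $\zeta\neq p$. Thus the right side tends to $0$. Integration in polar coordinates gives
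\[
\int\frac{|\db\varphi_{p,r}(z)|}{\pi|z-p|}\,dm(z)=1.
\]
Therefore $\limsup\int|\psi\,\db\varphi_{p,r}|\,dm\leq|a|$. Since $\int\varphi_{p,r}\,d|\mu_\psi|\to|a|$, assertions (i) and (ii) follow from (\ref{product}). Assertion (iii) holds because the measures $\db(\varphi_{p,r}\psi)$ are bounded in norm, annihilate the constants, and are supported in $D(p,r)$.
\end{proof}

\begin{lemma}\label{diffuse}
Given $\psi\in\sD(K)$, $f\in C(K)$, and $\vep>0$, there is a diffuse $\psi'\in\sD(K)$ with $\|\psi'\|\leq\|\psi\|+\vep$ and $|\langle f,\psi'-\psi\rangle|\leq\vep$.
\end{lemma}

\begin{proof}
Let $p_1,p_2,\ldots$ be distinct points that include all the point masses of $\mu_\psi$, and let $a_j=\mu_\psi(\{p_j\})$. Set $\psi_0=\psi$ and $\psi_j=(1-\varphi_{p_j,r_j})\psi_{j-1}$. By (\ref{product}), the $j$th step removes the mass at $p_j$ and does not increase the modulus of the mass at any point. By Lemma~\ref{point} we can choose $r_j$ so that
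\begin{gather*}
\|\psi_j-\psi_{j-1}\|\leq2|a_j|+2^{-j}\vep,\qquad\|\psi_j\|\leq\|\psi_{j-1}\|+2^{-j}\vep,\\
|\langle f,\psi_j-\psi_{j-1}\rangle|\leq2^{-j}\vep.
\end{gather*}
Since $\sum|a_j|<\infty$, the sequence $(\psi_j)$ converges in $\sD(K)$, and its limit has the required properties.
\end{proof}

\begin{lemma}\label{regularize}
Given $\psi\in\sD(K)$ and $0<\vep<\|\psi\|$, there are a compact set $L\subset K$ with $R(L)$ strongly regular and a function $\psi'\in\sD(L)$ with $\|\psi-\psi'\|<\vep$.
\end{lemma}

\begin{proof}
Choose a disc $\Delta$ such that $K\subset\Delta+t$ whenever $|t|<1$. For $0<\rho<1$, let $L_0=\ol\Delta\sm\bigcup D(a_k,r_k)$ be as in Theorem~\ref{izzo}. Put $\varphi_k^t=\varphi_{a_k+t,\,2r_k}$ and
\[
c(t)=\sum_k\Bigl(\int\varphi_k^t\,d|\mu_\psi|+\int|\psi\,\db\varphi_k^t|\,dm\Bigr).
\]
By Fubini's theorem,
\[
\int c(t)\,dm(t)\leq C\sum_k\Bigl(r_k^2\,\|\psi\|+r_k\int|\psi|\,dm\Bigr).
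\]
Thus if $\rho$ is small enough, there is a $t$ with $|t|<1$ and $c(t)<\vep$.

Let $\theta_n=\prod_{k\leq n}(1-\varphi_k^t)$. Then $0\leq1-\theta_n\leq\sum\varphi_k^t$ and $|\db\theta_n|\leq\sum|\db\varphi_k^t|$, so $\|\psi-\theta_n\psi\|\leq c(t)$ by (\ref{product}). The functions $\theta_n\psi$ converge in $L^1(m)$ to a function $\psi'$ that vanishes a.e.\ off $L=K\cap(L_0+t)$. By lower semicontinuity, $\|\psi-\psi'\|<\vep$. In particular $\psi'\neq0$, so $L$ is nonempty, and $R(L)$ is strongly regular by Theorem~\ref{izzo}.
\end{proof}

The last lemma of this section is needed only for Theorem~\ref{topological}. Its proof is a dual form of Mergelyan's argument.

\begin{lemma}\label{hole}
Let $\Omega$ be a component of $\C\sm K$, and let $\psi\in\sD(K)$. There are functions $\psi_\delta\in\sD(K)$ with $\supp\psi_\delta\subset(\supp\psi)\sm\ol\Omega$ such that $\langle f,\psi_\delta\rangle\to\langle f,\psi\rangle$ as $\delta\to0$ for every $f\in C(K)$.
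\end{lemma}

\begin{proof}
Suppose that $2\delta<\diam\Omega$, and set $\Omega_\delta=\{z:\dist(z,\Omega)<\delta\}$. Each $z\in\Omega_\delta$ lies in a disc $D(a,\delta)$ with $a\in\Omega$. The component of $\Omega\cap D(a,\delta)$ containing $a$ is a neighborhood of $a$ and has a limit point on $\partial D(a,\delta)$, so it contains an arc of diameter at least $\delta$. The corresponding function $g_z$ of Lemma~\ref{mergelyan} is in $R(K)$ by Runge's theorem, and so it is annihilated by $\mu_\psi$. Hence for almost every $z\in\Omega_\delta$,
\[
|\psi(z)|\leq C\int\min\Bigl\{\frac1{|z-\zeta|},\frac{\delta^2}{|z-\zeta|^3}\Bigr\}\,d|\mu_\psi|(\zeta).
\]
Integrating gives $\int_{\Omega_\delta}|\psi|\,dm\leq C\delta\|\psi\|$.

Choose a smooth $\eta_\delta:\C\to[0,1]$ that is $1$ near $\ol\Omega$, is $0$ off $\Omega_\delta$, and satisfies $|\db\eta_\delta|\leq C/\delta$. Set $\psi_\delta=(1-\eta_\delta)\psi$. Then $\|\psi_\delta\|\leq C\|\psi\|$, and $\psi_\delta\to\psi$ in $L^1(m)$. Consequently $\mu_{\psi_\delta}\to\mu_\psi$ in the weak$^*$ topology.
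\end{proof}

\section{Local decomposition into cells}\label{cells}

Fix a compact planar set $K$. For a bounded open set $U\subset\C$, let $\sD_U$ be the space of diffuse functions in $\sD(K)$ whose support is contained in $U$. By (\ref{product}), this space is closed under multiplication by smooth functions. We say that a Borel set $E$ \emph{splits} $\psi\in\sD(K)$ if
\[
\|\chi_E\psi\|+\|\psi-\chi_E\psi\|\leq\|\psi\|.
\]
By the triangle inequality for measures, this holds if and only if $\chi_E\psi\in\sD(K)$ and
\begin{equation}\label{split}
|\mu_{\chi_E\psi}|+|\mu_{\psi-\chi_E\psi}|=|\mu_\psi|.
\end{equation}
In particular, if $E$ splits $\psi\in\sD_U$, then $\chi_E\psi\in\sD_U$. Let $\sF(U)$ be the collection of Borel subsets of $U$ that split every function in $\sD_U$.

The atoms of $\sF(U)$ will play the role of local Gleason parts. Lemma~\ref{atoms} below is modeled on the decomposition of annihilating measures over the parts of $R(K)$ and on Wilken's theorem that nontrivial parts have positive area (see \cite{Wi} and \cite[Chapter~VI]{Ga}), though we will not use those results.

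\begin{lemma}\label{sheaf}
The collection $\sF(U)$ is a $\sigma$-algebra on $U$ containing the Borel null sets. Furthermore:
\begin{enumerate}
\item[(i)] If $E\in\sF(U)$ and $V\subset U$ is open, then $E\cap V\in\sF(V)$.
\item[(ii)] Let $\{V_i\}$ be open subsets of $U$ that cover all but finitely many points of $U$. If $E\subset U$ is Borel and $E\cap V_i\in\sF(V_i)$ for every $i$, then $E\in\sF(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\sF(U)$ contains the null sets and is closed under complementation in $U$. If $E,F\in\sF(U)$ and $\psi\in\sD_U$, then $F$ splits $\chi_E\psi$, so
\begin{align*}
\|\psi\|&=\|\chi_{E\cap F}\psi\|+\|\chi_{E\sm F}\psi\|+\|\psi-\chi_E\psi\|\\
&\geq\|\chi_{E\cap F}\psi\|+\|\psi-\chi_{E\cap F}\psi\|.
\end{align*}
Thus $E\cap F\in\sF(U)$. Lower semicontinuity shows that $\sF(U)$ is closed under increasing unions. So $\sF(U)$ is a $\sigma$-algebra. Assertion (i) holds because $\sD_V\subset\sD_U$.

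For (ii), let $V=\bigcup V_i$, and first take $\psi\in\sD_V$. Given $x\in V_i$, choose a smooth $\eta$ with support in $V_i$ that equals $1$ near $x$. Since $E$ splits $\eta\psi$, the distribution $\db(\chi_E\psi)$ is a measure near $x$, and (\ref{split}) holds near $x$. The same is trivially true off the support of $\psi$. Hence $E$ splits $\psi$. Now Lemma~\ref{point}(i), applied at the finitely many points of $U\sm V$, shows that $\sD_V$ is dense in $\sD_U$. By lower semicontinuity, $E$ splits every function in $\sD_U$.
\end{proof}

Among the countable unions of sets $\{\psi\neq0\}$, with $\psi\in\sD(K)$ diffuse, choose one of largest area and call it $Q$. We may take $Q$ to be a Borel subset of $K$. Every diffuse function in $\sD(K)$ vanishes a.e.\ off $Q$.

An \emph{atom} of $\sF(U)$ is a set $P\in\sF(U)$ of positive area such that every member of $\sF(U)$ meets $P$ in a set of area $0$ or $m(P)$. We fix one representative of each atom modulo null sets. There are then at most countably many atoms.

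\begin{lemma}\label{atoms}
The union of the atoms of $\sF(U)$ differs from $Q\cap U$ by a null set. For each $\psi\in\sD_U$,
\[
\sum_P\|\chi_P\psi\|\leq\|\psi\|\qquad\text{and}\qquad\psi=\sum_P\chi_P\psi,
\]
where $P$ runs over the atoms. For each atom $P$ there is a $\psi\in\sD_U$ with $\chi_P\psi\neq0$.
\end{lemma}

\begin{proof}
Let $\psi\in\sD_U$. By induction, $\sum\|\chi_{E_j}\psi\|\leq\|\psi\|$ whenever the sets $E_j\in\sF(U)$ are disjoint. Let $E$ be the complement in $U$ of the union of the atoms. Since $E$ contains no atom, for each $\vep>0$ it can be partitioned into finitely many sets $E_j\in\sF(U)$ of area less than $\vep$. By (\ref{area}),
\[
\int_E|\psi|\,dm\leq2\vep^{1/2}\sum_j\|\chi_{E_j}\psi\|\leq2\vep^{1/2}\|\psi\|.
\]
Thus $\psi=0$ a.e.\ on $E$, which gives the expansion of $\psi$. Applying this to the products of the functions defining $Q$ with smooth functions supported in $U$ shows that $m(Q\cap E)=0$.

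Finally, suppose that every function in $\sD_U$ vanishes a.e.\ on a Borel set $B\subset U$. Then every Borel subset of $B$ is in $\sF(U)$, so $B$ meets each atom in a null set. Hence $B$ is not an atom, and taking $B=U\sm Q$ shows that each atom lies in $Q$ up to a null set.
\end{proof}

By a \emph{cell} we mean an atom $P$ of $\sF(\Delta)$ together with the disc $\Delta=\Delta_P$, which is required to be rational. There are only countably many cells. We call $P'$ a \emph{subcell} of $P$ if $\Delta_{P'}\subset\Delta_P$ and $m(P'\sm P)=0$. By Lemma~\ref{sheaf}(i), this holds as soon as $\Delta_{P'}\subset\Delta_P$ and $m(P'\cap P)>0$. Set
\[
\sD_P=\{\psi\in\sD_{\Delta_P}:\psi=\chi_P\psi\}.
\]
This space is nonzero by Lemma~\ref{atoms}.

Let $Z(P)$ be the set of points $x$ for which there are cells $P=P_0,P_1,P_2,\ldots$, each a subcell of the preceding one, such that $\diam\Delta_{P_n}\to0$ and $x\in\ol\Delta_{P_n}$ for all $n$. The disc of every cell meets $K$, so $Z(P)\subset K$. Clearly $Z(P')\subset Z(P)$ when $P'$ is a subcell of $P$.

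Almost every point of $P$ lies in $Z(P)$. To see this, discard the points that lie in $Q\cap\Delta$ but in no atom of $\sF(\Delta)$ for some rational disc $\Delta$, and discard every intersection of two cells that has area zero. Only a null set has been discarded. If $x$ is a remaining point of $P\cap Q$, choose a decreasing sequence of rational discs in $\Delta_P$ that contain $x$ and shrink to $x$. Their atoms containing $x$ form the required sequence.

Two of the sets $Z(P)$ might touch in an isolated point, and this could give our continuum a local cut point. We therefore remove all such contacts in advance. Let $N$ be the union of a countable dense subset of $\C$ and all those sets $Z(P)\cap Z(P')$ that are at most countable. Then $N$ is countable. Set
\[
Y(P)=Z(P)\sm N,
\]
and call two cells $P$ and $P'$ \emph{adjacent} if $Y(P)\cap Y(P')\neq\emptyset$. By the choice of $N$,
\begin{equation}\label{robust}
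Y(P)\cap Y(P')\text{ is uncountable whenever $P$ and $P'$ are adjacent.}
\end{equation}
Cells that meet in positive area are adjacent. A family of cells is \emph{connected} if any two of its members can be joined by a finite sequence of members, each adjacent to the next.

For a cell $P$, a finite set $T\subset\C$, and $\delta>0$, let $\sS(P,T,\delta)$ be the family of subcells $P'$ of $P$ with $\diam\Delta_{P'}<\delta$ and $\ol\Delta_{P'}\cap T=\emptyset$.

\begin{lemma}\label{chains}
The family $\sS=\sS(P,T,\delta)$ has the following properties.
\begin{enumerate}
\item[(i)] The sets $Y(P')$, $P'\in\sS$, cover $Y(P)\sm T$.
\item[(ii)] $\sS$ is connected.
\item[(iii)] The spaces $\sD_{P'}$, $P'\in\sS$, span a dense subspace of $\sD_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) is immediate from the definition of $Z(P)$. Let $\{\Delta_i\}$ be the rational discs in $\Delta_P$ of diameter less than $\delta$ whose closures miss $T$. They cover $\Delta_P\sm T$.

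To prove (ii), let $\sS'$ be a maximal connected subfamily of $\sS$, and let $E$ be the union of its members. An atom of $\sF(\Delta_i)$ that meets $E$ in positive area is a subcell of $P$ and is adjacent to a member of $\sS'$, so it belongs to $\sS'$. Since $m(E\sm Q)=0$, Lemma~\ref{atoms} shows that $E\cap\Delta_i$ is, up to a null set, a union of atoms of $\sF(\Delta_i)$. Hence $E\in\sF(\Delta_P)$ by Lemma~\ref{sheaf}(ii). As $P$ is an atom, $E$ and $P$ differ by a null set. So every member of $\sS$ meets $E$ in positive area, and $\sS'=\sS$.

To prove (iii), let $\psi\in\sD_P$. By Lemma~\ref{point}(i) we may assume that the support of $\psi$ misses $T$. A smooth partition of unity expresses $\psi$ as a finite sum of functions $\psi_i\in\sD_{\Delta_i}$ that vanish a.e.\ off $P$. Expand each $\psi_i$ as in Lemma~\ref{atoms}. The series converges in norm, and only members of $\sS$ contribute nonzero terms.
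\end{proof}

\section{Proof of Theorem~\ref{main}}\label{main-proof}

We keep the notation of the preceding section. The carpet will be obtained by repeated use of the next lemma, in which condition (ii) serves to rule out cut points. (The existence of small bypasses around points is also the basis of Prajs's criterion \cite{Pr} for a space to contain a carpet.)

\begin{lemma}\label{subdivide}
Let $P$ be a cell, let $F\subset Y(P)$ and $T\subset N$ be finite sets with $\#F\geq3$, let $\psi\in\sD_P$, and let $\delta,\eta>0$. There are a finite connected family $\sC\subset\sS(P,T,\delta)$ and nonzero functions $\psi_{P'}\in\sD_{P'}$, $P'\in\sC$, such that:
\begin{enumerate}
\item[(i)] The sets $Y(P')$, $P'\in\sC$, cover $F$.
\item[(ii)] For every $p\in K$ there is a connected subfamily $\sC_p$ of $\sC$ such that $p\notin\ol\Delta_{P'}$ for all $P'\in\sC_p$, and the sets $Y(P')$, $P'\in\sC_p$, cover all but at most one point of $F$.
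\item[(iii)] $\|\psi-\sum_{P'\in\sC}\psi_{P'}\|<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $F\cap T=\emptyset$. For each $q\in K$, parts (i) and (ii) of Lemma~\ref{chains} give a finite connected subfamily of $\sS(P,T\cup\{q\},\delta)$ whose sets $Y(P')$ cover $F\sm\{q\}$. The closed discs of this subfamily miss a neighborhood of $q$, so the subfamily can serve as $\sC_p$ for every $p$ in that neighborhood. By compactness, finitely many such subfamilies serve for all $p\in K$.

Take the union of these subfamilies. By Lemma~\ref{chains} we can add finitely many members of $\sS(P,T,\delta)$ to achieve (i) and (iii), and then finitely many more to make the family connected. If any $\psi_{P'}$ is zero, replace it by a nonzero element of $\sD_{P'}$ so small that (iii) still holds.
\end{proof}

\begin{proposition}\label{construction}
Let $P_0$ be a cell, let $\psi\in\sD_{P_0}$ be nonzero, and let $\vep>0$. There are a carpet $S\subset K$ with $R(S)$ essential and a function $\Psi\in\sD(S)$ with $\|\Psi-\psi\|<\vep$.
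\end{proposition}

\begin{proof}
We define finite families of cells $\sG_0,\sG_1,\ldots$, and for each $P\in\sG_n$ a nonzero function $\psi_P\in\sD_P$ and a finite set $F(P)\subset Y(P)$. Enumerate $N$. Let $\sG_0=\{P_0\}$ and $\psi_{P_0}=\psi$, and let $F(P_0)$ consist of three points of $Y(P_0)$. Given $\sG_n$, set
\[
\eta_n=4^{-n-1}\min\bigl(\{\vep\}\cup\{\|\psi_P\|:P\in\sG_0\cup\cdots\cup\sG_n\}\bigr).
\]
For each $P\in\sG_n$ apply Lemma~\ref{subdivide} to $F(P)$ and $\psi_P$, with $T$ the first $n+1$ points of $N$, with $\delta=2^{-n-1}$, and with $\eta=\eta_n/\#\sG_n$. Call the resulting cells the \emph{children} of $P$, and let $\sG_{n+1}$ consist of all the children. Children of different parents are counted as different members of $\sG_{n+1}$, even if they coincide as cells. By (\ref{robust}) we can choose finite sets $F(P')\subset Y(P')$, $P'\in\sG_{n+1}$, so that
\begin{enumerate}
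\item[(a)] $F(P')\supset F(P)\cap Y(P')$ when $P'$ is a child of $P$,
\item[(b)] $F(P')\cap F(P'')$ has at least three points when $P',P''\in\sG_{n+1}$ are adjacent or equal.
\end{enumerate}
This completes the recursion.

For $P\in\sG_n$ and $k\geq n$, let $\sG_k(P)$ be the family of descendants of $P$ in $\sG_k$. Set
\[
S(P)=\bigcap_{k\geq n}\ \bigcup_{P'\in\sG_k(P)}\ol\Delta_{P'}\qquad\text{and}\qquad S=S(P_0).
\]
The unions decrease with $k$. Thus $S(P)$ is compact, and for each $k\geq n$ it is the union of the sets $S(P')$, $P'\in\sG_k(P)$. By K\"onig's lemma, each point of $S(P)$ lies in all the closed discs along some infinite line of descent from $P$, and so it lies in $Z(P)$. By the choice of the sets $T$, it does not lie in $N$. Together with (a) and Lemma~\ref{subdivide}(i), this gives
\[
F(P)\subset S(P)\subset Y(P).
\]
Consequently, for $P,P'\in\sG_n$, the sets $S(P)$ and $S(P')$ meet if and only if $P$ and $P'$ are adjacent, and in that case they have at least three points in common.

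\emph{Each $S(P)$ is connected.} The children of a cell form a connected family. If $P'$ and $P''$ are adjacent members of $\sG_k$, then a point of $F(P')\cap F(P'')$ shows that some child of $P'$ is adjacent to some child of $P''$. By induction, $\sG_k(P)$ is connected for every $k$. Thus any two points of $S(P)$ are joined by a chain of intersecting subsets of $S(P)$ of arbitrarily small diameter. Since $S(P)$ is compact, it is connected.

\emph{For every $p\in K$, each $S(P)\sm\{p\}$ is connected.} Let $x,y\in S(P)\sm\{p\}$. For $k$ large there are $P_x,P_y\in\sG_k(P)$ such that $x\in S(P_x)$, $y\in S(P_y)$, and $p\notin S(P_x)\cup S(P_y)$. For $P'\in\sG_k(P)$, let $B(P')$ be the union of the sets $S(P'')$, where $P''$ runs over the family $\sC_p$ of children of $P'$ given by Lemma~\ref{subdivide}(ii). Then $B(P')$ is a connected subset of $S(P')\sm\{p\}$, and by (a) it contains all but at most one point of $F(P')$. By (b), the sets $B(P')$ belonging to adjacent members of $\sG_k(P)$ intersect. Hence the union of all the sets $B(P')$ is connected. It meets $S(P_x)$ and $S(P_y)$, so $x$ and $y$ lie in a connected subset of $S(P)\sm\{p\}$.

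\emph{The set $S$ is a carpet.} Given $p\in S$ and $n\geq1$, let $W_n$ be the union of those sets $S(P)$, $P\in\sG_n$, that contain $p$. Then $W_n$ is a connected neighborhood of $p$ in $S$ of diameter at most $2^{1-n}$. As $p$ is arbitrary, $S$ is locally connected. Any two of the sets making up $W_n$ meet, and so they meet in a point other than $p$. By the preceding paragraph, $W_n\sm\{p\}$ is connected. Thus $S$ has no local cut points. Also $S$ has more than one point, and it is nowhere dense because it misses $N$. By Theorem~\ref{whyburn}, $S$ is a carpet.

It remains to produce the annihilating measures. For $P\in\sG_n$ and $k\geq n$, set $\Psi_{P,k}=\sum_{P'\in\sG_k(P)}\psi_{P'}$. Then $\|\Psi_{P,k+1}-\Psi_{P,k}\|\leq\eta_k$, so these functions converge in $\sD(K)$ to a function $\Psi_P$ satisfying
\[
\|\Psi_P-\psi_P\|\leq\sum_{k\geq n}\eta_k\leq\tfrac13\min\{\vep,\|\psi_P\|\}.
\]
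Thus $\Psi_P\neq0$. Moreover $\Psi_P$ vanishes a.e.\ off each of the unions that define $S(P)$, so $\Psi_P\in\sD(S(P))\subset\sD(S)$. Hence $S(P)$ supports a nonzero measure that annihilates $R(S)$. Every nonempty open subset of $S$ contains some $S(P)$, so $R(S)$ is essential. Finally, take $\Psi=\Psi_{P_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The supremum is at most $\dist(f,R(K))$, since functions in $R(K)$ restrict to functions in $R(S)$. For the reverse inequality, suppose that $0<c<\dist(f,R(K))$. By the Hahn--Banach theorem and Lemma~\ref{cauchy}, there is a $\psi\in\sD(K)$ such that
\begin{equation}\label{witness}
|\langle f,\psi\rangle|>c\,\|\psi\|.
\end{equation}
We modify $\psi$ several times, always preserving this strict inequality. By Lemma~\ref{regularize}, after replacing $K$ by a compact subset we may assume that $R(K)$ is strongly regular. By Lemma~\ref{diffuse}, we may assume that $\psi$ is diffuse. Now let $\Delta$ be a rational disc containing $K$. By Lemma~\ref{atoms}, there is an atom $P_0$ of $\sF(\Delta)$ such that $\chi_{P_0}\psi$ satisfies (\ref{witness}).

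Proposition~\ref{construction} then gives a carpet $S\subset K$ with $R(S)$ essential and a function in $\sD(S)$ that satisfies (\ref{witness}). Hence $\dist(f|S,R(S))>c$. By Theorem~\ref{izzo}, $R(S)$ is strongly regular.
\end{proof}

Corollary~\ref{carpet} follows on taking any $f\in C(K)\sm R(K)$.

\section{Proofs of Theorem~\ref{topological} and Corollary~\ref{intrinsic}}\label{top-proof}

\begin{proof}[Proof of Theorem~\ref{topological}]
Condition (ii) is invariant under homeomorphisms of the plane. So to prove that (ii) implies (i), it suffices to assume that there is an $f\in A(K)\sm R(K)$ and to show that (ii) fails.

By Theorem~\ref{main}, there is a carpet $S\subset K$ with $f|S\notin R(S)$. Call an open set $U\subset\C$ \emph{good} if $\langle f,\psi\rangle=0$ for every $\psi\in\sD(S)$ with support in $U$. Smooth partitions of unity show that any union of good sets is good. Let $T$ be the complement of the largest good set. Then $T\neq\emptyset$ because $f|S\notin R(S)$. The set $\C\sm S$ is good, and so is the interior of $K$, since $\db f=0$ there. Thus $T$ is a compact subset of $S\cap\partial K$.

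If $U\sm\{p\}$ is good, then $U$ is good, by Lemma~\ref{point}(iii). If $\Omega$ is a component of $\C\sm S$ and $U\sm\ol\Omega$ is good, then $U$ is good, by Lemma~\ref{hole} applied to $S$. Therefore no nonempty relatively open subset of $T$ is a single point or is contained in a peripheral circle of $S$. By the Baire category theorem, $T$ is not covered by the peripheral circles together with countably many points. So $T$ contains uncountably many buried points, and (ii) fails.

Conversely, suppose that a carpet $S\subset K$ has uncountably many buried points in $\partial K$. These points form a $G_\delta$ set, which therefore contains a Cantor set $E$.

We first show that $E$ lies on a Jordan curve of buried points. Let $q:\sph\to\Sigma$ be the quotient map that collapses the closure of each component of $\sph\sm S$ to a point. Then $\Sigma$ is a sphere, and the resulting points form a countable set $B$ disjoint from the Cantor set $q(E)$. Choose a Jordan curve $J_0\supset q(E)$. The group of homeomorphisms of $\Sigma$ that fix $q(E)$ pointwise is completely metrizable. For each $b\in B$, the elements $g$ with $g(b)\notin J_0$ form an open set. This set is dense, because $J_0$ is nowhere dense and any $g$ can be followed by a small homeomorphism supported near $g(b)$. By the Baire category theorem, $g(B)\cap J_0=\emptyset$ for some $g$ in the group. Then $q$ is one-to-one on the compact set $J=q^{-1}(g^{-1}(J_0))$. So $J$ is a Jordan curve that contains $E$ and consists of buried points of $S$.

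Next we build a model. Let $E'\subset\C$ be a Cantor set of positive area, and let $J'\subset\C$ be a Jordan curve containing $E'$. Take an open disc $\Delta\supset J'$. Choose recursively open discs $D_k$ with pairwise disjoint closures contained in $\Delta\sm J'$, with summable radii, and with union dense in $\Delta$. Then $S'=\ol\Delta\sm\bigcup D_k$ is a carpet, and $J'$ consists of buried points of $S'$.

There is a homeomorphism of $J$ onto $J'$ that takes $E$ onto $E'$, since any two Cantor sets in a circle are equivalent under a homeomorphism of the circle. By Theorem~\ref{whyburn}(c), the intersections of $S$ with the two closed Jordan regions bounded by $J$ are carpets, and each has $J$ as a peripheral circle. The same holds for $S'$ and $J'$. By Theorem~\ref{whyburn}, our homeomorphism extends over each of the two halves. This gives a homeomorphism of $S$ onto $S'$, which in turn extends to a homeomorphism $h$ of $\sph$.

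We have $h(\infty)\notin S'$. A M\"obius transformation with pole off $S'$ takes $E'$ to a set of positive area, and it takes $S'$ to another closed disc with a sequence of disjoint discs of summable radii removed. So we may assume that $h(\infty)=\infty$.

We conclude as in Dolzhenko's example \cite{Do}. The characteristic function of a disc of radius $r$ has norm $\pi r$ in our sense, so $\psi=\chi_{S'}$ belongs to $\sD(S')\subset\sD(h(K))$. Let $f$ be the Cauchy transform of $\chi_{E'}m$. It is continuous on $\C$ and holomorphic off $E'$. Since $E'=h(E)\subset\partial h(K)$, we have $f\in A(h(K))$. By Fubini's theorem,
\[
\langle f,\psi\rangle=-\int_{E'}\widehat{\mu_\psi}\,dm=-m(E')\neq0.
\]
Thus $f\notin R(h(K))$, and (i) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intrinsic}]
If $K$ contains no carpet, then neither does any set $L$ homeomorphic to $K$, and $R(L)=C(L)$ by Corollary~\ref{carpet}. Suppose that $K$ contains a carpet $S$. Then $\partial S=S$, and $S$ has uncountably many buried points. So Theorem~\ref{topological} gives a homeomorphism $h$ of the plane with $R(h(S))\neq C(h(S))$. It follows that $R(h(K))\neq C(h(K))$.
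\end{proof}

\section{Normal uniform algebras and arcs}\label{normal}

Let $A$ be a normal uniform algebra on a compact metric space $X$, and let $\mu$ be a measure on $X$ that annihilates $A$. We will use an analogue of the $\sigma$-algebras $\sF(U)$. There is now no counterpart of the estimate (\ref{area}), so we must argue without atoms.

Let $H$ be the weak$^*$ closure of $A$ in $L^\infty(|\mu|)$. It is an algebra, and it is annihilated by $\mu$. For $U\subset X$ open, let $\sE(U)$ be the collection of Borel sets $E\subset U$ such that $g\chi_E\in H$ for every $g\in A$ with $\supp g\subset U$.

\begin{lemma}\label{sheaf2}
The collection $\sE(U)$ is a $\sigma$-algebra on $U$ containing the Borel $|\mu|$-null sets. If $U=U_1\cup\cdots\cup U_k$ with each $U_i$ open, then a Borel set $E\subset U$ is in $\sE(U)$ if and only if $E\cap U_i\in\sE(U_i)$ for every $i$.
\end{lemma}

\begin{proof}
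Clearly $\sE(U)$ contains the null sets and is closed under complementation in $U$ and under increasing unions. Let $g\in A$ have support in $U$. By normality there is a $g'\in A$ with support in $U$ that equals $1$ on $\supp g$. For $E,F\in\sE(U)$ we have $g\chi_{E\cap F}=(g\chi_E)(g'\chi_F)\in H$. So $\sE(U)$ is a $\sigma$-algebra.

In the second assertion, the ``only if'' part is obvious. For the converse, choose compact sets $C_i\subset U_i$ that cover $\supp g$, and functions $e_i\in A$ with $e_i=1$ on $C_i$ and $\supp e_i\subset U_i$. Then $g=\sum_i g_i$, where $g_i=ge_i\prod_{j<i}(1-e_j)$ has support in $U_i$. Hence $g\chi_E=\sum_ig_i\chi_{E\cap U_i}\in H$.
\end{proof}

For a Borel set $E\subset X$, let $\sigma_U(E)$ be a member of $\sE(U)$ of least $|\mu|$-measure among those containing $E\cap U$. Relations involving $\sigma_U$ are understood modulo $|\mu|$-null sets. With this convention, $\sigma_U(E)$ is contained in every member of $\sE(U)$ that contains $E\cap U$. It follows that $\sigma_U$ is monotone and commutes with countable unions. By a \emph{word} we mean a nonempty finite sequence $w=(V_1,\ldots,V_n)$ of open sets, called its \emph{letters}. We write $\sigma_w=\sigma_{V_n}\circ\cdots\circ\sigma_{V_1}$.

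\begin{lemma}\label{words}
If $U=U_1\cup\cdots\cup U_k$ with each $U_i$ open, then $\sigma_U(E)=\bigcup_w\sigma_w(E)$, where $w$ runs over all words in the letters $U_1,\ldots,U_k$.
\end{lemma}

\begin{proof}
Let $G$ be the union. Since $\sigma_U(E)\cap U_i$ is in $\sE(U_i)$ and contains $E\cap U_i$, induction on the length of $w$ gives $G\subset\sigma_U(E)$. On the other hand $G\supset E\cap U$. Also $\sigma_{U_i}(G)\subset G$, because $\sigma_{U_i}$ commutes with countable unions. Hence $G\cap U_i=\sigma_{U_i}(G)\in\sE(U_i)$ for each $i$. By Lemma~\ref{sheaf2}, $G\in\sE(U)$, and so $G\supset\sigma_U(E)$.
\end{proof}

The last step is the familiar construction of a path from successively finer chains, as in the Hahn--Mazurkiewicz theorem.

\begin{lemma}\label{path}
If $E$ and $F$ are compact subsets of $X$ and $|\mu|(\sigma_X(E)\cap F)>0$, then there is a path in $X$ from a point of $E$ to a point of $F$.
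\end{lemma}

\begin{proof}
Call a word $w$ \emph{admissible} if $|\mu|(\sigma_w(E)\cap F)>0$. In an admissible word the first letter meets $E$, the last letter meets $F$, and consecutive letters meet each other. The word $w_0=(X)$ is admissible.

Every open set is a finite union of open sets of arbitrarily small diameter. The operators $\sigma_V$ commute with countable unions, so by Lemma~\ref{words} any one letter of an admissible word can be replaced by a word in arbitrarily small open subsets of that letter without destroying admissibility. We thus obtain admissible words $w_1,w_2,\ldots$, where $w_n$ arises from $w_{n-1}$ by replacing each letter $V$ by a word in open subsets of $V$ of diameter less than $2^{-n}$.

For each $n$, divide $[0,1]$ into consecutive nondegenerate closed intervals, one for each letter of $w_n$, in such a way that the intervals are subdivided as the letters are replaced. Let $\gamma_n(t)$ be any point of a letter of $w_n$ whose interval contains $t$. If $s$ and $t$ lie in the same or in neighboring intervals of the $n$th division, and $j,k\geq n\geq1$, then $\gamma_j(s)$ and $\gamma_k(t)$ lie in the union of at most four consecutive letters of $w_n$. Their distance is therefore at most $4\cdot2^{-n}$. Hence $(\gamma_n)$ converges uniformly to a continuous map $\gamma$. Since $E$ and $F$ are closed, $\gamma(0)\in E$ and $\gamma(1)\in F$.
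\end{proof}

\begin{proof}[Proof of Theorem~\ref{arcs}]
Let $f\in C(X)$ be constant on each arc. Distinct points joined by a path are joined by an arc, so $f$ is constant along every path. Let $\mu$ annihilate $A$, let $B\subset\C$ be closed, and set $E=f^{-1}(B)$. No path joins $E$ to its complement. By Lemma~\ref{path} and the inner regularity of $|\mu|$, the set $\sigma_X(E)\sm E$ is null, so $E\in\sE(X)$.

Since $\sE(X)$ is a $\sigma$-algebra, it follows that $\chi_{f^{-1}(B)}\in H$ for every Borel set $B\subset\C$. The function $f$ is a uniform limit of linear combinations of such functions, so $\int f\,d\mu=0$. As $\mu$ was an arbitrary annihilating measure, $f\in A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} A. Browder, \emph{Introduction to Function Algebras}, Benjamin, New York, 1969.

\bibitem{Do} E. P. Dolzhenko, On approximation on closed regions and on null-sets, \emph{Dokl. Akad. Nauk SSSR} \textbf{143} (1962), 771--774.

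\bibitem{FH} J. F. Feinstein and M. J. Heath, Swiss cheeses, rational approximation and universal plane curves, \emph{Studia Math.} \textbf{196} (2010), 289--306.

\bibitem{FI} J. F. Feinstein and A. J. Izzo, A nontrivial uniform algebra regular on the Cantor set, arXiv:2511.14020.

\bibitem{Ga} T. W. Gamelin, \emph{Uniform Algebras}, 2nd ed., Chelsea, New York, 1984.

\bibitem{I1} A. J. Izzo, A sharper Swiss cheese, arXiv:2211.14684.

\bibitem{I2} A. J. Izzo, A normal uniform algebra that fails to be strongly regular at a peak point, arXiv:2308.13951.

\bibitem{I3} A. J. Izzo, A nontrivial uniform algebra Dirichlet on its maximal ideal space, arXiv:2403.19583.

\bibitem{Ma} S. Machado, On Bishop's generalization of the Weierstrass--Stone theorem, \emph{Indag. Math.} \textbf{39} (1977), 218--224.

\bibitem{McK} R. McKissick, A nontrivial normal sup norm algebra, \emph{Bull. Amer. Math. Soc.} \textbf{69} (1963), 391--395.

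\bibitem{Me} S. N. Mergelyan, Uniform approximations to functions of a complex variable, \emph{Uspehi Mat. Nauk} \textbf{7} (1952), no.~2, 31--122.

\bibitem{Moi} E. E. Moise, \emph{Geometric Topology in Dimensions 2 and 3}, Springer, New York, 1977.

\bibitem{Mo} R. L. Moore, Concerning upper semi-continuous collections of continua, \emph{Trans. Amer. Math. Soc.} \textbf{27} (1925), 416--428.

\bibitem{Pr} J. R. Prajs, On complete metric spaces containing the Sierpi\'nski curve, \emph{Proc. Amer. Math. Soc.} \textbf{126} (1998), 3743--3747.

\bibitem{Ro} A. Roth, Approximationseigenschaften und Strahlengrenzwerte meromorpher und ganzer Funktionen, \emph{Comment. Math. Helv.} \textbf{11} (1938), 77--125.

\bibitem{Ru} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\bibitem{Si} W. Sierpi\'nski, Sur une courbe cantorienne qui contient une image biunivoque et continue de toute courbe donn\'ee, \emph{C. R. Acad. Sci. Paris} \textbf{162} (1916), 629--632.

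\bibitem{Vi} A. G. Vitushkin, The analytic capacity of sets in problems of approximation theory, \emph{Russian Math. Surveys} \textbf{22} (1967), no.~6, 139--200.

\bibitem{Wh} G. T. Whyburn, Topological characterization of the Sierpi\'nski curve, \emph{Fund. Math.} \textbf{45} (1958), 320--324.

\bibitem{Wi} D. R. Wilken, Lebesgue measure of parts for $R(X)$, \emph{Proc. Amer. Math. Soc.} \textbf{18} (1967), 508--512.

\end{thebibliography}

\end{document}
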